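\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[ruled]{algorithm2e}
\usepackage[top=2cm,bottom=2cm,right=2.5cm,left=2.5cm]{geometry}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumpt}{Assumption}[section]

\def\Rb{\mathbb R}\def\EE{\mathbb E}\def\PP{\mathbb P}
\def\Zc{\mathcal Z}\def\Tc{\mathcal T}\def\Sc{\mathcal S}\def\Bc{\mathcal B}\def\Ac{\mathcal A}
\def\x{{\bf x}}\def\y{{\bf y}}\def\z{{\bf z}}\def\X{{\bf X}}\def\Z{{\bf Z}}
\def\ps{{\bm\psi}}\def\1{{\bf 1}}
\def\fmin{f_{\min}}\def\fmax{f_{\max}}
\DeclareMathOperator{\sgn}{sign}

\begin{document}
\title{About the optimal rate in Kendall's regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
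In Kendall's regression, a known transform of the conditional Kendall's tau is an $s$-sparse combination of $p'$ known functions of a $p$-dimensional covariate.
For densities of smoothness $\alpha$, Derumigny and Fermanian bounded the Euclidean error by nearly $\sqrt s\,n^{-\alpha/(2\alpha+2p)}$.
We prove that, for all $\alpha$, $p$, $s$ and $p'$, the minimax rate is the smaller of $\sqrt{L/n}+(L/n^2)^{2\alpha/(4\alpha+p)}$ and $n^{-\alpha/(2\alpha+p)}$, where $L=s\log(ep'/s)$.
The upper and lower bounds differ by constant factors only.
Our estimators solve convex programs and require no smoothness of the dictionary.
For a fixed smooth dictionary, the rate $n^{-1/2}$ is attainable if and only if $\alpha\ge p/4$. When $\alpha>p/4$, we also construct a semiparametrically efficient estimator.
\end{abstract}

\section{Introduction}

Let $O_i=(\X_i,\Z_i)$, $i=1,\dots,n$, be independent copies of a vector $(\X,\Z)$ with density $f_{\X,\Z}$, where $\X\in\Rb^2$ and the covariate $\Z$ lies in $\Zc:=[0,1]^p$.
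With $g(\x,\x'):=\sgn\{(x_1-x_1')(x_2-x_2')\}$, the conditional Kendall's tau is
$$\tau(\z)=\tau_{1,2|\Z=\z}:=\EE[g(\X_1,\X_2)\mid\Z_1=\Z_2=\z].$$
It describes how the covariate acts on the dependence between the two components of $\X$, whatever their conditional margins.
Its kernel estimation is studied in \citet{GVO} and \citet{DFkernel}.
\citet{DF} introduced the model
\begin{equation}\label{model}
\Lambda\big(\tau(\z)\big)=\ps(\z)^T\beta^*,\qquad \z\in\Zc .
\end{equation}
Here the increasing link $\Lambda$ and the dictionary $\ps=(\psi_1,\dots,\psi_{p'})^T$ are known, and the support $\Sc$ of $\beta^*$ has at most $s$ elements.

\medskip

These authors estimate $\tau$ at $n'$ design points with a bandwidth $h$, and fit a Lasso to the results.
Suppose that the density has $\alpha$ derivatives in $\z$.
Their main finite-distance result (Theorem 5, in the numbering of the arXiv version) bounds the $l_q$ error by a multiple of $ts^{1/q}$.
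It requires $h^\alpha\lesssim t$, and its failure probability is of order $n'\exp(-cnh^{2p}t^2)$.
This allows any $t$ slightly larger than $n^{-\alpha/(2\alpha+2p)}$.
\citet{D19} extends the method to conditional U-statistics under another smoothness condition, with the same exponent $nh^{2p}t^2$ for kernels of order two.
Faster rates are known asymptotically, for a fixed dictionary.
The normalization in Theorem 14 of \citet{DF} can be of order $\sqrt n$, but only if $\alpha>p/2$.
\citet{DFclass} state a $\sqrt n$ limit law for a pairwise likelihood estimator, under further regularity conditions.
We know of no lower bound for Model (\ref{model}).

\medskip

In this paper, we determine the optimal rate. Set
$$L:=s\log(ep'/s),\qquad r_n(L):=\sqrt{\frac Ln}+\Big(\frac L{n^2}\Big)^{2\alpha/(4\alpha+p)}.$$
Over bounded dictionaries that satisfy a restricted eigenvalue condition, and for $1\le q\le 2$, the minimax $l_q$ error is of order
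\begin{equation}\label{rate}
s^{1/q-1/2}\,\min\big\{r_n(L),\;n^{-\alpha/(2\alpha+p)}\big\}.
\end{equation}
This holds for every $\alpha>0$ and $p\geq1$, without any relation between $s$, $p'$ and $n$.
For instance, take a fixed dictionary and $\alpha=2$.
The earlier bound is nearly $n^{-1/4}$ for $p=2$ and $n^{-1/10}$ for $p=8$, whereas (\ref{rate}) is $n^{-1/2}$ in both cases.

\medskip

The reason for the gain is that $f_\Z^2\tau$ is quadratic in the density, so that its weighted integrals can be estimated with a bias $h^{2\alpha}$.
The exponent $4\alpha/(4\alpha+p)$ is classical for a single quadratic functional: see \citet{BR}, \citet{BM}, \citet{Laurent} and \citet{Robins}.
It also occurs in variance estimation \citep{Shen,AL}. A related elbow appears for smooth treatment effects \citep{Kennedy,LN}.
In our problem, this second-order correction must be combined with sparsity and with a nonlinear link, although it involves signed weights that destroy convexity.
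We will let the data enter the criterion through a linear term only, and iterate.

\medskip

To describe the estimator, let $\fmin\le f_\Z\le\fmax$, let $\mu$ be the inverse of $\Lambda$ (extended to $\Rb$ in Section \ref{sec:upper}), and let $G$ be a primitive of $\mu$.
Put $\ell:=\lceil\alpha\rceil-1$. Bandwidths will always be inverses of integers.
Divide $\Zc$ into cubic cells of side $h$.
Let $K_h(\z,\z')$ be the kernel of the orthogonal projection of $L^2(\Zc)$ on the functions that are, on each cell, polynomials of degree at most $\ell$ in each variable.
For a bounded function $w$ and a current guess $a:\Zc\to[-1,1]$ of $\tau$, define
\begin{align*}
\Gamma_w(\z,\z')&:=\{w(\z)+w(\z')\}K_h(\z,\z')-\int w(\y)K_h(\y,\z)K_h(\y,\z')\,d\y,\\
\Phi_{w,a}(O,O')&:=g(\X,\X')\,\Gamma_w(\Z,\Z')-\Gamma_{wa}(\Z,\Z').
\end{align*}
The kernel $\Gamma_w$ is the one used by \citet{Laurent} for weighted integrals of a squared density.
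Consider a block of $2m$ observations $O_1,\dots,O_m,O_1',\dots,O_m'$.
Let $\Ac$ be the set of those $i\le m$ for which none of $\Z_1,\dots,\Z_{i-1}$ lies in the cell of $\Z_i$.
The score of the block is
$$S(w,a):=\frac1{\fmax^2m^2}\sum_{i\in\Ac}\sum_{k=1}^m\Phi_{w,a}(O_i,O_k').$$
It is linear in $w$. Keeping one first observation per cell removes the heavy tail of the full U-statistic.
Finally, set $\rho:=\{1-\fmin^2/(2\fmax^2)\}^{1/8}$.

\begin{algorithm}[htb]
\KwIn{The sample, a bandwidth $h$, a level $t\in(0,1]$ and a constant $\gamma>0$}
Set $t_j:=t\rho^{-2j}$, $J:=\max\{j:t_j\le1\}$, $m_j:=\lfloor(1-\rho)\rho^jn/2\rfloor$ and $a_{J+1}:=0$\;
Take disjoint blocks of sizes $2m_0,\dots,2m_J$, with scores $S_0,\dots,S_J$\;
\For{$j=J,J-1,\dots,0$}{
Let $\hat\beta_j$ minimize $\displaystyle\int_\Zc\big\{G(\ps^T\beta)-a_{j+1}\ps^T\beta\big\}-S_j(\ps^T\beta,a_{j+1})+\gamma t_j|\beta|_1$\;
Let $a_j$ be the function $\mu(\ps^T\hat\beta_j)$, truncated to $[-1,1]$\;
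}
\KwOut{$\hat\beta:=\hat\beta_0$.}
\caption{Multi-step estimation of $\beta^*$}\label{algo}
\end{algorithm}

Every step of Algorithm \ref{algo} is a convex program, of Lasso type for the identity link.
We select the minimizer of least Euclidean norm, or $0$ if there is none. An empty block has score $0$.
The iteration is a Bregman proximal gradient method \citep{BBT}, with growing blocks and decreasing penalties in the spirit of \citet{ANW}.

\medskip

Section \ref{sec:upper} gives the finite-distance bounds, and Section \ref{sec:lower} shows that they are optimal.
Section \ref{sec:asymp} deals with asymptotic efficiency. The proofs are in the appendices.

\begin{rem}
We work on a cube for convenience. Suppose that (\ref{model}) and the lower bound on $f_\Z$ hold only on a compact subset of the cube.
Set $\ps=0$ elsewhere and restrict the Lebesgue measure to this subset.
The proof of Theorem \ref{thm:upper} is unchanged, and it uses smoothness only on the cells that meet the subset.
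\end{rem}

\section{Finite-distance bounds on $\hat\beta$}\label{sec:upper}

Write $F_\z:=f_{\X,\Z}(\cdot,\z)$. Derivatives $\partial^i$ are taken in $\z$, and $|i|$ is the order of the multi-index $i$.

\begin{assumpt}\label{A1}
For every $\z\in\Zc$, $0<\fmin\le f_\Z(\z)\le\fmax$. In particular, $\fmin\le1\le\fmax$.
\end{assumpt}

\begin{assumpt}\label{A2}
The map $\z\mapsto F_\z\in L^1(\Rb^2)$ is $\ell$ times continuously differentiable. For some $H>0$,
$\|\partial^iF_\z-\partial^iF_{\z'}\|_{L^1}\le H|\z-\z'|_\infty^{\alpha-\ell}$ whenever $|i|=\ell$.
\end{assumpt}

\begin{assumpt}\label{A3}
The $\psi_k$ are measurable, with $|\psi_k|\le1$.
The function $\tau$ takes its values in a known closed interval $\Tc\subset[-1,1]$, on which $\Lambda$ is strictly increasing and $C_\Lambda$-Lipschitz.
\end{assumpt}

For an integer $\alpha$, Assumption \ref{A2} is the Lipschitz form of the bound on the integrated derivatives of order $\alpha$ in \citet[Assumption D.4]{DF}.
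We extend $\Lambda$ from $\Tc$ to an increasing $C_\Lambda$-Lipschitz bijection of $\Rb$, whose inverse is $\mu$.
For a probability measure $\nu$ on $\Zc$, let $\|\cdot\|_\nu$ be the norm of $L^2(\nu)$.
We use the following form of the condition of \citet{BRT}.

\medskip\noindent
$RE_\nu(s,\kappa)$ \textbf{condition:}
\emph{$\|\ps^T\delta\|_\nu\ge\kappa|\delta|_2$ for every $\delta$ such that $|\delta_{J_0^c}|_1\le3|\delta_{J_0}|_1$ for some set $J_0$ of at most $s$ indices.}

\medskip

Necessarily $\kappa\le1$. When $\nu$ is the empirical measure of $n'$ design points, this is the condition used by \citet{DF}.
When $\nu$ is the Lebesgue measure, we omit it from the notation.
A fixed dictionary satisfies $RE(s,\kappa)$ for some $\kappa>0$ as soon as its elements are linearly independent in $L^2(\Zc)$, which is the identifiability condition of the model.

\begin{thm}[Explicit bound]\label{thm:upper}
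Suppose that Assumptions \ref{A1}--\ref{A3} and $RE(s,\kappa)$ hold. Define
$$C_K:=(\ell+1)^{2p},\qquad C_H:=8C_K\Big(\frac{Hp^\ell}{\ell!}\Big)^2,\qquad C_1:=\frac5{1-\rho},\qquad C_2:=\frac{6912\,C_K^2}{(1-\rho)^3}.$$
Let $t\in(0,1]$, $\gamma\ge8/\kappa$ and $\lambda:=\gamma t$. If
\begin{equation}\label{condh}
nh^p\fmax\le1\qquad\text{and}\qquad C_Hh^{2\alpha}\le t\sqrt s,
\end{equation}
then, with probability at least $1-(4p'/s)\exp(-n^2h^pt^2/C_2)$,
$$\|\ps^T(\hat\beta-\beta^*)\|\le\frac{C_1C_\Lambda\lambda\sqrt s}{\kappa}
\quad\text{and}\quad
|\hat\beta-\beta^*|_q\le\frac{3C_1^2C_\Lambda\lambda s^{1/q}}{\kappa^3}\quad\text{for all }1\le q\le2 .$$
\end{thm}

Thus the bias $h^\alpha$ becomes $h^{2\alpha}/\sqrt s$, and the exponent $nh^{2p}t^2$ becomes $n^2h^pt^2$.
By (\ref{condh}), a cell contains at most one observation on average, so that no consistent local estimate of $\tau$ is formed.
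From now on, $c$, $C$ and $n_0$ denote positive constants that depend only on $p,\alpha,H,\fmin,\fmax,\Lambda,\Tc$ and $\kappa$. The same holds for the constants hidden in $\asymp$.

\begin{cor}\label{cor:rate}
Under the same assumptions, let $0<\epsilon<1$ and $L_\epsilon:=s\log\{4p'/(s\epsilon)\}$. Choose $\gamma=8/\kappa$,
$$h^{-1}=\Big\lceil\max\big\{(n\fmax)^{1/p},(n^2/L_\epsilon)^{1/(4\alpha+p)}\big\}\Big\rceil,\qquad
t\sqrt s=\max\Big\{C_Hh^{2\alpha},\sqrt{C_2L_\epsilon/(n^2h^p)}\Big\}.$$
Then $t\sqrt s\le Cr_n(L_\epsilon)$. If $t\le1$, we have with probability at least $1-\epsilon$
$$\|\ps^T(\hat\beta-\beta^*)\|\le Cr_n(L_\epsilon)\quad\text{and}\quad|\hat\beta-\beta^*|_q\le Cs^{1/q-1/2}r_n(L_\epsilon),\quad 1\le q\le2.$$
\end{cor}

As in \citet{BLT}, the knowledge of $s$ allows the factor $\log(p'/s)$ in place of $\log p'$.
The tuning also uses $\alpha$ and the constants of the model.
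We do not study adaptation, and we have not optimized the powers of $\kappa$, which are higher than in \citet{DF}.

\medskip

For very large $L$, a two-step procedure does better.
Let $\hat\tau$ be the usual type of conditional U-statistic estimator, as defined in Lemma \ref{lem:pilot}.
The next bound holds for every design measure, in particular for a finite design.

\begin{prop}\label{prop:anydesign}
Suppose that Assumptions \ref{A1}--\ref{A3} and $RE_\nu(s,\kappa)$ hold, and that $n\geq 3$.
Let $\hat\beta^\nu$ minimize $\int\{G(\ps^T\beta)-\hat\tau\,\ps^T\beta\}\,d\nu+\lambda|\beta|_1$, with $\lambda=s^{-1/2}n^{-\alpha/(2\alpha+p)}$. Then
$$\EE|\hat\beta^\nu-\beta^*|_q\le Cs^{1/q-1/2}n^{-\alpha/(2\alpha+p)},\qquad1\le q\le2.$$
\end{prop}

Assumption \ref{A2} forces $f_\Z$ to be smooth. This is superfluous whenever the first term of $r_n(L)$ dominates.

\begin{thm}[Rough covariate density]\label{thm:rough}
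Suppose that Assumptions \ref{A1}, \ref{A3} and $RE(s,\kappa)$ hold, and that Assumption \ref{A2} holds with the conditional density $f_{\X|\Z}(\cdot|\z)$ in place of $F_\z$.
If $\bar r:=\sqrt{L_\epsilon/n}+n^{-2\alpha/p}\le c$, then Algorithm \ref{algo}, with the scores and the tuning of Section \ref{proof:rough}, satisfies
$|\hat\beta-\beta^*|_q\le Cs^{1/q-1/2}\bar r$ for all $1\le q\le 2$, with probability at least $1-\epsilon$.
\end{thm}

Indeed, $\sqrt{L/n}$ dominates $n^{-2\alpha/p}$ exactly when it dominates $(L/n^2)^{2\alpha/(4\alpha+p)}$, namely when $L\ge n^{1-4\alpha/p}$.
For smaller $L$, we do not claim that Theorem \ref{thm:rough} is optimal.
In the corresponding zone of variance estimation, a rough design can change the exponent: see \citet{AL}, and \citet{Dobriban} for the upper bound.

\section{Optimality of the finite-distance bounds}\label{sec:lower}

Consider all the pairs $(P,\beta^*)$ that satisfy (\ref{model}) and Assumptions \ref{A1}--\ref{A3}, with $|\beta^*|_0\le s$.
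The minimax error $R_q(\ps,s)$ is the infimum of the numbers $r$ for which some estimator $\tilde\beta$ satisfies $P^{\otimes n}(|\tilde\beta-\beta^*|_q>r)\le1/4$ for all these pairs.
Lower bounds require that the model be non-trivial near $\beta^*=0$.

\begin{assumpt}\label{A4}
The point $\tau_0:=\mu(0)$ is interior to $\Tc$, and $\mu$ is of class $C^{\ell+1}$ near $0$.
\end{assumpt}

The identity, Fisher and log-log links have this smoothness. The following is our main result.

\begin{thm}[Minimax rate]\label{thm:minimax}
There is $\kappa_0>0$, depending only on $p$, with the following property.
Suppose that Assumption \ref{A4} holds and that $0<\kappa\le\kappa_0$. Then, for all $n\ge n_0$, $1\le s\le p'$ and $1\le q\le2$,
$$\sup_{\ps}R_q(\ps,s)\asymp s^{1/q-1/2}\min\big\{r_n(L),\,n^{-\alpha/(2\alpha+p)}\big\},$$
where the supremum runs over the dictionaries of $p'$ functions, bounded by one, that satisfy $RE(s,\kappa)$.
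\end{thm}

There are thus three zones. The Euclidean error is $(L/n^2)^{2\alpha/(4\alpha+p)}$ for $L\le n^{1-4\alpha/p}$, a zone that is empty if $\alpha>p/4$.
It is then $\sqrt{L/n}$, as in sparse linear regression, until $L=n^{p/(2\alpha+p)}$.
Beyond this value, it stays at the nonparametric rate.

\medskip

The supremum cannot simply be removed: a very irregular dictionary may be compatible with Assumption \ref{A2} for $\beta^*=0$ only.
Nevertheless, the rate $r_n(L)$ is exact for each dictionary that does not oscillate too fast.

\begin{thm}[Minimax rate for a given dictionary]\label{thm:each}
Suppose that Assumption \ref{A4} holds and that $n\ge n_0$. Put $N_n:=(n/\log n)^{1/(2\alpha+p)}$.
Let $\ps$ be any dictionary of class $C^{\ell+2}$ that satisfies $RE(s,\kappa)$ and $|\partial^i\psi_k|\le N_n^{|i|}$ for $|i|\le\ell+2$.
If $L\le N_n^p$, then $R_q(\ps,s)\asymp s^{1/q-1/2}r_n(L)$ for all $1\le q\le2$.
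\end{thm}

This covers the products $\prod_j\cos(\pi k_jz_j)$, $0\le k_j\le N_n/\pi-1$, at every sparsity level.
It also covers, for large $n$, every fixed, smooth and linearly independent dictionary.
The rate is then $n^{-\min\{1/2,\,4\alpha/(4\alpha+p)\}}$, which is parametric if and only if $\alpha\ge p/4$.

\begin{rem}\label{rem:finite}
If the restricted eigenvalue condition is imposed at finitely many points only, the exponent of Proposition \ref{prop:anydesign} cannot be improved uniformly over dictionaries, even for $s=p'=n'=1$ (Section \ref{proof:family}).
This is why Theorem \ref{thm:upper} is stated with the Lebesgue measure.
\end{rem}

\section{Asymptotic behavior and efficiency}\label{sec:asymp}

The dictionary is now fixed. Define
\begin{gather*}
g_\z(\x):=\EE[g(\x,\X)|\Z=\z],\qquad\sigma^2(\z):=4\,{\rm Var}\big(g_\z(\X)|\Z=\z\big),\qquad\dot\tau:=\mu'(\ps^T\beta^*)\ps,\\
\mathsf s(O):=\frac{2\dot\tau(\Z)}{\sigma^2(\Z)}\{g_\Z(\X)-\tau(\Z)\},\qquad
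I:=\EE[\mathsf s\,\mathsf s^T]=\EE\Big[\frac{\dot\tau(\Z)\dot\tau(\Z)^T}{\sigma^2(\Z)}\Big].
\end{gather*}

\begin{assumpt}\label{A5}
The matrix $\Sigma:=\int\ps\ps^T$ is invertible, $\mu$ is of class $C^1$, the range of $\tau$ lies in the interior of $\Tc$, and $\sigma^2\ge\sigma_0^2$ for a known $\sigma_0>0$.
\end{assumpt}

We use a one-step correction with sample splitting. Suppose for simplicity that $n=2m$.
On the first half, let $\tilde\beta$ be the output of Algorithm \ref{algo} with $t=m^{-1/2}$, $\gamma=1$ and bandwidth $1/\lceil(m\fmax)^{1/p}\rceil$.
Let $\hat f$ and $\hat\sigma^2$ be the estimators of Lemma \ref{lem:pilot}, computed on the same half.
Let $a$ be $\mu(\ps^T\tilde\beta)$ truncated to $[-1,1]$, and set
$$\hat w:=\frac{\mu'(\ps^T\tilde\beta)\ps}{\hat\sigma^2\hat f},\qquad\hat I:=\int\hat w\hat w^T\hat\sigma^2\hat f^3,\qquad
\check\beta^{(1)}:=\tilde\beta+\frac{\hat I^{-1}}{m(m-1)}\sum_{i\ne k}\Phi_{\hat w,a}(O_i,O_k).$$
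The sum runs over the second half, and $\Phi$ is applied componentwise, with a bandwidth $h_n$.
Exchange the two halves to get $\check\beta^{(2)}$, and let $\check\beta:=(\check\beta^{(1)}+\check\beta^{(2)})/2$.

\begin{thm}[Efficient estimation]\label{thm:eff}
Suppose that Assumptions \ref{A1}--\ref{A3} and \ref{A5} hold with $\alpha>p/4$.
Choose $h_n$ so that $nh_n^p\to\infty$ and $nh_n^{4\alpha}\to0$. Then $\hat I\to I$ in probability, and
$$\sqrt n(\check\beta-\beta^*)=\frac1{\sqrt n}\sum_{i=1}^nI^{-1}\mathsf s(O_i)+o_\PP(1)\ \stackrel{D}{\longrightarrow}\ \mathcal N(0,I^{-1}).$$
Moreover, Model (\ref{model}) contains a family $(P_\beta)$ through the true law that is differentiable in quadratic mean at $\beta^*$, with score $\mathsf s$.
Hence $\check\beta$ is semiparametrically efficient in Model (\ref{model}).
If $\mu$ and $\ps$ are of class $C^{\ell+1}$, this family also satisfies Assumption \ref{A2}, possibly with a larger $H$.
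\end{thm}

By Theorem \ref{thm:each}, the threshold $p/4$ cannot be lowered in the minimax sense.

\appendix

\section{Proofs of the finite-distance results}

\subsection{Technical lemmas}

The first lemma is Maurey's sampling argument, in a form similar to that of \citet{Oliveira}.

\begin{lemma}\label{lem:maurey}
Let $\Sigma$ be positive semi-definite, with diagonal entries at most one, and let $c_*\geq 0$.
If $\delta^T\Sigma\delta\ge c_*|\delta|_2^2$ whenever $|\delta|_0\le r$, then $\delta^T\Sigma\delta\ge c_*|\delta|_2^2-|\delta|_1^2/r$ for every $\delta$.
\end{lemma}

\begin{proof}
Let $\tilde\delta$ be the average of $r$ independent vectors, each equal to $|\delta|_1\sgn(\delta_k)e_k$ with probability $|\delta_k|/|\delta|_1$.
Then $|\tilde\delta|_0\le r$ and $\EE\tilde\delta=\delta$. Therefore,
$c_*|\delta|_2^2\le c_*\EE|\tilde\delta|_2^2\le\EE[\tilde\delta^T\Sigma\tilde\delta]\le\delta^T\Sigma\delta+|\delta|_1^2/r$.
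\end{proof}

We measure the distance from a bounded function $a$ to $\tau$ by
$$d(a):=\Big(2C_\Lambda\int\Delta_\z\big(a(\z)\big)\,d\nu(\z)\Big)^{1/2},\qquad\Delta_\z(y):=\int_{\tau(\z)}^y\{\Lambda(u)-\Lambda(\tau(\z))\}\,du .$$
An increasing $C_\Lambda$-Lipschitz function that rises from $0$ to $v$ encloses an area of at least $v^2/(2C_\Lambda)$. Together with the Lipschitz upper bound on the integrand, this gives
\begin{equation}\label{dbounds}
\|\Lambda(a)-\Lambda(\tau)\|_\nu\le d(a)\le C_\Lambda\|a-\tau\|_\nu .
\end{equation}
The function $\Delta_\z$ is convex, with minimum $0$ at $\tau(\z)$.
Hence truncating $a$ to $[-1,1]$ does not increase $d(a)$, and
\begin{equation}\label{contract}
d\big(a+\pi(\tau-a)\big)\le\rho^4d(a)\quad\text{for every function $\pi$ with values in }[1-\rho^8,1].
\end{equation}
For $\xi\in\Rb^{p'}$, let $|\xi|_{(s)}$ be the quadratic mean of the $s$ largest values among the $|\xi_k|$.

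\begin{lemma}\label{lem:step}
Assume $RE_\nu(s,\kappa)$. Let $\bar a$ and $b$ be bounded functions, $\lambda>0$ and $|\xi|_{(s)}\le\kappa\lambda/8$. Then
$$\beta\mapsto\int\{G(\ps^T\beta)-(\bar a+b)\ps^T\beta\}\,d\nu-\xi^T\beta+\lambda|\beta|_1$$
attains its minimum. With $B:=d(\bar a)+2C_\Lambda\|b\|_\nu+4C_\Lambda\lambda\sqrt s/\kappa$, every minimizer $\beta^*+\delta$ satisfies
$$\|\ps^T\delta\|_\nu\le d\big(\mu(\ps^T(\beta^*+\delta))\big)\le B,\qquad|\delta|_q\le\frac{3s^{1/q-1}B^2}{\kappa C_\Lambda\lambda},\quad1\le q\le2.$$
\end{lemma}

\begin{proof}
First, let $\delta$ be arbitrary. By Lemma \ref{lem:maurey},
\begin{equation}\label{l2}
\kappa|\delta|_2\le\|\ps^T\delta\|_\nu+|\delta|_1/\sqrt s .
\end{equation}
Separating the $s$ largest coordinates of $\xi$ from the others, we deduce
$$\xi^T\delta\le|\xi|_{(s)}\big(\sqrt s|\delta|_2+|\delta|_1\big)\le\frac{\lambda\sqrt s}8\|\ps^T\delta\|_\nu+\frac\lambda4|\delta|_1 .$$
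Moreover,
$$|\beta^*|_1-|\beta^*+\delta|_1+\frac{|\delta|_1}2\le\frac{3|\delta_\Sc|_1-|\delta_{\Sc^c}|_1}2\le\frac{3\sqrt s}{2\kappa}\|\ps^T\delta\|_\nu .$$
Indeed, either the middle term is negative, or $RE_\nu(s,\kappa)$ applies to $\delta$.
With $v:=B-d(\bar a)$, it follows that
\begin{equation}\label{Xi}
\Xi(\delta):=\int b\,\ps^T\delta\,d\nu+\xi^T\delta+\lambda\big(|\beta^*|_1-|\beta^*+\delta|_1\big)\le\frac v{2C_\Lambda}\|\ps^T\delta\|_\nu-\frac\lambda4|\delta|_1 .
\end{equation}
The function $G$ is $(1/C_\Lambda)$-strongly convex. So the criterion at $\beta^*+\delta$ exceeds its value at $\beta^*$ by at least
$\|\ps^T\delta\|_\nu^2/(2C_\Lambda)-\|\bar a-\tau\|_\nu\|\ps^T\delta\|_\nu-\Xi(\delta)$.
By (\ref{Xi}), this tends to infinity with $|\delta|_1$, and a minimizer exists.

Now let $\beta^*+\delta$ be a minimizer and $\hat a:=\mu(\ps^T(\beta^*+\delta))$.
The first-order condition gives $\int(\hat a-\bar a)\ps^T\delta\,d\nu\le\Xi(\delta)$.
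Since $\Delta_\z'(\hat a)=\ps^T\delta$, convexity gives $\Delta_\z(\hat a)-\Delta_\z(\bar a)\le(\hat a-\bar a)\ps^T\delta$.
Also, $\|\ps^T\delta\|_\nu\le d(\hat a)$ by (\ref{dbounds}). Thus
$$d(\hat a)^2+C_\Lambda\lambda|\delta|_1/2\le d(\bar a)^2+v\,d(\hat a).$$
This implies $d(\hat a)\le d(\bar a)+v=B$, and $C_\Lambda\lambda|\delta|_1/2\le d(\bar a)^2+v^2/4\le B^2$, which settles the case $q=1$.
The case $q=2$ follows from (\ref{l2}), because $B\le B^2/(4C_\Lambda\lambda\sqrt s)$. H\"older's inequality gives the intermediate values.
\end{proof}

We turn to the scores. The kernel $K_h$ is symmetric and vanishes unless its arguments share a cell.
Its expansion in Legendre polynomials gives $|K_h|\le C_Kh^{-p}$, and $\int K_h(\z,\y)^2d\y=K_h(\z,\z)$.
By the Cauchy--Schwarz inequality, $\int|K_h(\z,\y)|d\y\le\sqrt{C_K}$ and
\begin{equation}\label{Phibound}
|\Phi_{w,a}(O,O')|\le6C_K\|w\|_\infty h^{-p}\,\1\{\Z\text{ and }\Z'\text{ share a cell}\}.
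\end{equation}
Put $\bar F_\z:=\int K_h(\z,\y)F_\y\,d\y$.
On each cell, $F$ is within $Hp^\ell h^\alpha/\ell!$ of a Taylor polynomial in $L^1$ norm, and the projection reproduces this polynomial. Therefore,
\begin{equation}\label{approx}
\|F_\z-\bar F_\z\|_{L^1}\le(1+\sqrt{C_K})Hp^\ell h^\alpha/\ell!\le\sqrt{C_H/2}\;h^\alpha .
\end{equation}

\begin{lemma}\label{lem:mean}
For every $a:\Zc\to[-1,1]$, there is a function $b_a$ with $|b_a|\le C_Hh^{2\alpha}$ such that, for every cell $Q$ and every bounded $w$,
$$\EE\big[\Phi_{w,a}(O_1,O_2)\1\{\Z_1\in Q\}\big]=\int_Qw\,\{f_\Z^2(\tau-a)+b_a\}.$$
\end{lemma}

\begin{proof}
Let $\Bc_\z(\phi,\phi'):=\iint\{g(\x,\x')-a(\z)\}\phi(\x)\phi'(\x')\,d\x\,d\x'$.
This symmetric bilinear form on $L^1$ has norm at most $2$, and $\Bc_\z(F_\z,F_\z)=f_\Z^2(\z)(\tau-a)(\z)$.
By Fubini's theorem, the expectation equals
$$\int_Qw(\z)\big\{2\Bc_\z(F_\z,\bar F_\z)-\Bc_\z(\bar F_\z,\bar F_\z)\big\}d\z
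=\int_Qw(\z)\big\{\Bc_\z(F_\z,F_\z)-\Bc_\z(F_\z-\bar F_\z,F_\z-\bar F_\z)\big\}d\z .$$
We conclude by (\ref{approx}).
\end{proof}

\begin{lemma}\label{lem:score}
Suppose that $m\geq1$ and $mh^p\fmax\le1$. Put $M:=m^2h^p$ and $A:=6C_K$, and fix $a:\Zc\to[-1,1]$.
There are functions $\pi$ and $b$, with $1-\rho^8\le\pi\le1$ and $|b|\le C_Hh^{2\alpha}$, such that
\begin{equation}\label{meanS}
\EE S(w,a)=\int w\,\{\pi(\tau-a)+b\}
\end{equation}
for every bounded $w$. If $|w|\le1$ and $|u|\le M/A$, then $\log\EE\, e^{u\{S(w,a)-\EE S(w,a)\}}\le3u^2A^2/M$.
\end{lemma}

\begin{proof}
Let $P_Q:=\PP(\Z\in Q)\le1/m$. Given $O_i$ with $\Z_i\in Q$, the event $i\in\Ac$ has probability $(1-P_Q)^{i-1}$.
The average $\pi_Q$ of these numbers over $i\le m$ lies in $[1/2,1]$, since $(1-P_Q)^{i-1}\ge1-(i-1)/m$.
Lemma \ref{lem:mean} gives (\ref{meanS}), with $\pi=\pi_Qf_\Z^2/\fmax^2$ and $b=\pi_Qb_a/\fmax^2$ on $Q$.

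Given $O_1,\dots,O_m$, the score is a sum of $m$ independent terms, one for each $O_k'$.
Each cell contains at most one $\Z_i$ with $i\in\Ac$. By (\ref{Phibound}), each term is therefore bounded by $A/(\fmax^2M)$, and it is non-zero with probability at most $mh^p\fmax$.
The second moments add up to at most $A^2/M$.
Since $e^y\le1+y+y^2$ for $|y|\le1$, the conditional log-Laplace transform of the conditionally centered score is at most $u^2A^2/M$.

The conditional mean of the score is a sum over cells. The contribution of a cell depends only on its first observation, and is bounded by $A/m$.
Changing one $O_i$ affects at most two cells, hence changes the sum by at most $4A/m$.
By the bounded differences inequality, the centered conditional mean has a log-Laplace transform at most $2u^2A^2/m\le2u^2A^2/M$. We add the two bounds.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper} and Corollary \ref{cor:rate}}\label{proof:upper}

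Put $x:=n^2h^pt^2/C_2$. We may assume $x\ge1$, since the statement is otherwise void.
For $j\le J$, we have $\rho^j\ge\sqrt t\ge t$, so that $(1-\rho)\rho^jn/2\ge1$ and $m_j\ge(1-\rho)\rho^jn/4$.

Condition on the blocks used before step $j$, which determine $a_{j+1}$.
Let $\xi_j\in\Rb^{p'}$ be the vector of the centered scores $S_j(\psi_k,a_{j+1})-\EE S_j(\psi_k,a_{j+1})$.
The function $y\mapsto\cosh(u\sqrt y)$ is convex, so $\cosh(u|\xi_j|_{(s)})\le s^{-1}\sum_k\cosh(u\xi_{j,k})$.
Apply Markov's inequality and Lemma \ref{lem:score} with $u=m_j^2h^pt_j/(6A^2)$, which is allowed because $t_j\le1$. We get
$$\PP\big(|\xi_j|_{(s)}>t_j\big)\le\frac{2p'}s\exp\Big(-\frac{m_j^2h^pt_j^2}{432\,C_K^2}\Big)
\le\frac{2p'}s\exp\Big(-\frac{x\rho^{-2j}}{1-\rho}\Big)\le\frac{2p'}se^{-x-2j},$$
where we used $\rho^{-2j}\ge1+2j(1-\rho)$.
Thus, with probability at least $1-(4p'/s)e^{-x}$, we have $|\xi_j|_{(s)}\le t_j\le\kappa\gamma t_j/8$ for all $j\le J$.

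Let us work on this event. By (\ref{meanS}), the criterion of step $j$ is that of Lemma \ref{lem:step}, with $\bar a=a_{j+1}+\pi_j(\tau-a_{j+1})$, noise $\xi_j$, penalty $\gamma t_j$, and a bias $b_j$ such that $\|b_j\|\le t_j\sqrt s$.
Let $B_j$ be the corresponding bound, and $B_{J+1}:=C_\Lambda$.
Then $d(a_j)\le B_j$ for all $j\le J+1$, and (\ref{contract}) yields
\begin{equation}\label{rec}
B_j\le\rho^4B_{j+1}+2C_\Lambda\|b_j\|+4C_\Lambda\gamma t_j\sqrt s/\kappa .
\end{equation}
The last two terms add up to at most $(17/4)\rho^{-2j}C_\Lambda\lambda\sqrt s/\kappa$.
Since $\rho^{4(J+1)}\le t\le\lambda/8$, iteration gives
$$B_0\le\frac{C_\Lambda\lambda}8+\frac{17\,C_\Lambda\lambda\sqrt s}{4\kappa(1-\rho^2)}\le\frac{C_1C_\Lambda\lambda\sqrt s}\kappa .$$
The theorem follows from Lemma \ref{lem:step} at $j=0$.

In the corollary, (\ref{condh}) holds and $x\ge L_\epsilon/s$, by construction.
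Moreover, $h\le(L_\epsilon/n^2)^{1/(4\alpha+p)}$ and $h^{-p}\le2^p\{n\fmax+(n^2/L_\epsilon)^{p/(4\alpha+p)}\}$. Hence $t\sqrt s\le Cr_n(L_\epsilon)$. \qed

\subsection{Proof of Proposition \ref{prop:anydesign}}

The next lemma is the standard bias-variance bound for conditional U-statistics \citep{Stute,DFkernel}, written for our kernel.

\begin{lemma}\label{lem:pilot}
Under Assumptions \ref{A1} and \ref{A2}, there are estimators $\hat f\in[\fmin,\fmax]$, $\hat\tau$ and $\hat\sigma^2$ of $f_\Z$, $\tau$ and $\sigma^2$ whose mean squared errors are at most $Cn^{-2\alpha/(2\alpha+p)}$ at every $\z$.
If $\sigma^2\ge\sigma_0^2$, one can take $\hat\sigma^2\in[\sigma_0^2,4]$.
\end{lemma}

\begin{proof}
Take $h\asymp n^{-1/(2\alpha+p)}$. For a function $k$ of $r\le3$ arguments with $|k|\le1$, let $U(\z)$ be the average of $k(\X_{i_1},\dots,\X_{i_r})\prod_lK_h(\z,\Z_{i_l})$ over distinct indices.
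By (\ref{approx}), its mean is $\int k\bar F_\z^{\otimes r}=\int kF_\z^{\otimes r}+O(h^\alpha)$.
Two terms that share $l\geq1$ indices have a covariance $O(h^{-lp})$, so the variance of $U(\z)$ is $O(1/(nh^p))$.
Taking $r=1$ and $k=1$, and truncating, we obtain $\hat f$.
Then $U/\hat f^r$ estimates $\EE[k|\Z_1=\dots=\Z_r=\z]$ at the stated rate.
The choice $k=g$ gives $\hat\tau$. The choice $k=g(\x_1,\x_2)g(\x_1,\x_3)$ estimates $\tau^2+\sigma^2/4$, which gives $\hat\sigma^2$.
Truncating each estimator to the range of its target can only reduce its error.
\end{proof}

Apply Lemma \ref{lem:step} with $\bar a=\hat\tau$, $b=0$ and $\xi=0$.
By (\ref{dbounds}) and Lemma \ref{lem:pilot}, $\EE B^2\le Cn^{-2\alpha/(2\alpha+p)}$, and the proposition follows. \qed

\subsection{Proof of Theorem \ref{thm:rough}}\label{proof:rough}

We combine local interpolation, as in \citet{AL}, with the double sample splitting of \citet{NR}.
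Fix $(\ell+1)^p$ small disjoint boxes around the nodes of a tensor grid of the unit cube.
If they are small enough, any choice of one point per box admits Lagrange polynomials, of degree at most $\ell$ in each variable, that are bounded by $C$ on the cube.
Copy these boxes into each cell.

Split a block into three parts of equal size $m$, discarding at most two observations.
Call a cell good if each of its boxes contains a covariate from the first part and one from the second part.
Choose $h$, for this block, so that $mh^p$ lies between a large constant and $2^p$ times this constant. Each cell is then good with probability at least $1/2$.
For $\z$ in a good cell, let $\hat P_\z:=\sum_il_i(\z)\delta_{\X_i}$.
Here $i$ runs over the first observations of the first part in each box, and the $l_i$ are their Lagrange polynomials.
Define $\hat P_\z'$ from the second part in the same way. Put
\begin{gather*}
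Y(O):=\int g(\X,\cdot)\,d(\hat P_\Z+\hat P_\Z')-\iint g\,d\hat P_\Z\,d\hat P_\Z',\\
S(w,a):=\frac1{\fmax^2m}\sum_kw(\Z_k)\{Y(O_k)-a(\Z_k)\},
\end{gather*}
where $k$ runs over the observations of the third part that fall in good cells.

Given all the covariates, $\hat P_\z$ and $\hat P_\z'$ are independent. Their means $\bar P_\z$ and $\bar P_\z'$ are within $Ch^\alpha$ of the conditional law $P_\z$ in total variation, because interpolation reproduces Taylor polynomials.
The conditional mean of $Y$ at $\z$ is therefore
$$\tau(\z)-\iint g\,d(P_\z-\bar P_\z)\,d(P_\z-\bar P_\z')=\tau(\z)+O(h^{2\alpha}).$$
So (\ref{meanS}) holds with $|b|\le Cm^{-2\alpha/p}$ and with $\pi=f_\Z\,\PP(Q\text{ is good})/\fmax^2\in[1-\rho^8,1]$ on $Q$.

Let $|w|\le1$. Given the first two parts, the score is an average of $m$ bounded independent terms.
Its conditional mean changes by at most $Ch^p\le C/m$ when one observation of these two parts is changed.
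Hence $\log\EE e^{u(S-\EE S)}\le Cu^2/m$ for all $u$.

Run Algorithm \ref{algo} with these scores, $\gamma=8/\kappa$ and $t=C'\bar r/\sqrt s$, for a large constant $C'$.
If $c$ is small enough, then $n^{-1/2}\le t\le1$ and all the blocks are large enough for the construction, since $\rho^j\ge n^{-1/4}$.
We have $\|b_j\|\le C(\rho^jn)^{-\min(2\alpha/p,1/2)}\le t_j\sqrt s$.
As before, $\PP(|\xi_j|_{(s)}>t_j)\le(2p'/s)\exp(-nt^2\rho^{-3j}/C)$, and these probabilities add up to at most $\epsilon$.
The recursion (\ref{rec}) concludes the proof. \qed

\section{Proofs of the lower bounds}

We compare many mixtures with a single law in $\chi^2$ divergence, as \citet{LN} do for treatment effects.
Bumps whose squares add up to one are used by \citet{AL} to keep a variance constant.
Here, the width of the bumps varies with the local size of $\ps^T\beta$. This avoids a logarithmic loss in Theorem \ref{thm:each}.

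\subsection{A family of laws}\label{proof:family}

Let $\varsigma_k(\x):=\sgn(x_k-1/2)$. For $u=(u_1,u_2,u_3)$ with $|u|_1\le1$, consider the density
$1+u_1\varsigma_1+u_2\varsigma_2+u_3\varsigma_1\varsigma_2$ on $[0,1]^2$.
It is constant on four squares, with masses $p_{\pm\pm}$.
By symmetry, two draws in the same row or column of squares contribute nothing to Kendall's tau.
The latter is thus $2(p_{++}p_{--}-p_{+-}p_{-+})=(u_3-u_1u_2)/2$.

Fix a small $\varpi>0$ and $\tau_1\in(-1,1)$ such that $2\varpi(1-\varpi)+(1-\varpi)^2\tau_1=\tau_0$.
Mix the previous density, with weight $\varpi$, and a fixed density on $[1,2]^2$ whose Kendall's tau is $\tau_1$.
Now let $\Z$ be uniform and let $u$ be a function of $\z$. We obtain a law $P_u$ for which
$\tau=\tau_0+\varpi^2(u_3-u_1u_2)/2$. It satisfies (\ref{model}) with parameter $\beta$ as soon as $\ps^T\beta$ is uniformly small and
\begin{equation}\label{constraint}
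u_3-u_1u_2=e_\beta:=2\varpi^{-2}\{\mu(\ps^T\beta)-\tau_0\}.
\end{equation}
Let $u$ be random, let $u'$ be an independent copy, and let $\bar P:=\EE P_u^{\otimes n}$.
The functions $1,\varsigma_1,\varsigma_2,\varsigma_1\varsigma_2$ are orthonormal, so
\begin{equation}\label{chi}
1+\chi^2(\bar P,P_0^{\otimes n})=\EE\Big(1+\varpi\int u^Tu'\Big)^n\le\EE\exp\Big(n\varpi\int u^Tu'\Big).
\end{equation}

To check smoothness, we use the following fact.
Let $v=\sum_\iota v_\iota$, where each point belongs to the supports of at most $C$ terms. Suppose that, for some $h_\iota\le1$,
\begin{equation}\label{scale}
|\partial^iv_\iota|\le Cc_0h_\iota^{\alpha-|i|},\qquad|i|\le\ell+1 .
\end{equation}
Then $\|v\|_\infty$ and the $(\alpha-\ell)$-H\"older constants of the derivatives of order $\ell$ of $v$ are at most $Cc_0$.
This follows from $\min(h_\iota^{\alpha-\ell},h_\iota^{\alpha-\ell-1}y)\le y^{\alpha-\ell}$ for $y\geq 0$.
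If $u_1,u_2,u_3$ have this form and $c_0$ is small enough, $P_u$ is well defined and satisfies Assumptions \ref{A1} and \ref{A2}.
Below, $c_0\le 1$ is chosen last, and the constants $C$ do not depend on it.

\begin{lemma}\label{lem:test}
Consider $M\ge2$ parameters whose mutual $l_q$ distances exceed $2r$.
For each of them, suppose that some mixture $\bar P_k$ of admissible laws $P^{\otimes n}$ with this parameter satisfies $1+\chi^2(\bar P_k,P_0^{\otimes n})\le M^{1/25}$.
Then $R_q(\ps,s)\ge r$.
\end{lemma}

\begin{proof}
The events $A_k$ that an estimator is within $r$ of the $k$-th parameter are disjoint.
We have $M^{1/25}-1\le M/25$. By the Cauchy--Schwarz inequality,
$$\frac1M\sum_k\bar P_k(A_k)\le\frac1M\sum_k\Big\{P_0^{\otimes n}(A_k)+\sqrt{MP_0^{\otimes n}(A_k)/25}\Big\}\le\frac1M+\frac15<\frac34 .\qedhere$$
\end{proof}

This already proves Remark \ref{rem:finite}. Let $\psi_1$ be a smooth bump of height one and width $h=n^{-1/(2\alpha+p)}$, centered at the design point.
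Take $\beta=\pm c_0h^\alpha$ and $u=(0,0,e_\beta)$.
Then (\ref{scale}) holds, (\ref{chi}) is at most $\exp(Cc_0^2)$, and Lemma \ref{lem:test} applies with $M=2$.

\subsection{A general lower bound}

Choose $s$ disjoint groups of $\lfloor p'/s\rfloor$ coordinates.
Let $\Omega$ be the set of the vectors that have one entry $\pm s^{-1/2}$ in each group and vanish elsewhere.
Put $D:=2\lfloor p'/s\rfloor$ and $\vartheta:=D^{-s/8}$. Then $|\Omega|=D^s$, $\vartheta<0.92$ and $e^{-L/8}\le\vartheta\le e^{-L/24}$.

\begin{lemma}\label{lem:general}
Suppose that Assumption \ref{A4} holds. Let $V,N\ge1$ satisfy
$$V\le C_0\sqrt{\log n},\qquad N\le C_0n^{1/(2\alpha+p)},\qquad V^2N^{2\alpha}L\le C_0n .$$
Call $\omega\in\Omega$ regular if $\varphi:=\ps^T\omega$ is of class $C^{\ell+1}$, with $|\partial^i\varphi|\le VN^{|i|}$ for $|i|\le\ell+1$, and $\int|\varphi|^{2+p/(2\alpha)}\le C_0$.
If at least $\vartheta|\Omega|$ vectors are regular, then $R_q(\ps,s)\ge cs^{1/q-1/2}r_n(L)$ for $n\ge n_0$.
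Here, $c$ and $n_0$ also depend on $C_0$.
\end{lemma}

\begin{proof}
The number of vectors that differ from a given one in at most $s/8$ groups is at most
$D^{s/8}\sum_{k\le s/8}\binom sk\le D^{s/8}2^{5s/8}\le D^{3s/4}$.
A greedy selection gives $M\ge D^{s/8}\geq e^{L/24}$ regular vectors, any two of which differ in more than $s/8$ groups.
In particular $M\geq 2$, and their $l_q$ distances exceed $s^{1/q-1/2}/8$.

We use the parameters $\beta=\theta\omega$.
By Lemma \ref{lem:test}, it suffices to find $\theta\ge cr_n(L)$ and, for each regular $\omega$, an admissible random $u$ such that (\ref{constraint}) holds and (\ref{chi}) is at most $e^{L/600}$.
Write $e_\omega$ for $e_{\theta\omega}$. If $\theta V$ is small, the chain rule gives
\begin{equation}\label{ebound}
|e_\omega|\le C\theta|\varphi|,\qquad|\partial^ie_\omega|\le C\theta VN^{|i|}\quad(|i|\le\ell+1).
\end{equation}

\emph{First case: $L\ge n^{1-4\alpha/p}$.} Take $\theta=c_0\sqrt{L/n}$ and $u=(0,0,e_\omega)$.
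Then $\theta V\le Cc_0N^{-\alpha}$, so (\ref{scale}) holds at the single scale $1/N$.
Moreover, $n\int e_\omega^2\le Cc_0^2L$, as required.

\medskip

\emph{Second case: $L<n^{1-4\alpha/p}$.} Put $h_0:=(L/n^2)^{1/(4\alpha+p)}\le n^{-1/p}$ and $\theta=c_0^2h_0^{2\alpha}$. Note that $\theta V$ is small for large $n$.
Take smooth functions $(\chi_j)_{j\ge0}$ on $\Rb$, with derivatives bounded uniformly in $j$, such that $\sum_j\chi_j^2=1$.
We require that $\chi_0$ be supported in $\{|y|<2\}$, and $\chi_j$ in $\{2^{j-1}<|y|<2^{j+1}\}$ for $j\ge1$.
Take a smooth function $\phi$, supported in $(-1,1)^p$, such that $\sum_{k\in\mathbb Z^p}\phi(\cdot-k)^2=1$.
For $\iota=(j,k)$, define
$$h_\iota:=2^{j/(2\alpha)}h_0,\qquad\phi_\iota(\z):=\chi_j\big(\varphi(\z)\big)\,\phi(\z/h_\iota-k).$$
We keep the finitely many $\iota$ for which $\phi_\iota\not\equiv0$ on $\Zc$. Then $\sum_\iota\phi_\iota^2=1$.
Two supports can meet only if their levels $j$ differ by at most one. Consequently, each support meets at most $C$ others, all of comparable scale.

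The levels that occur satisfy $2^j\le2V$. Hence $VNh_\iota\le VN(2V)^{1/(2\alpha)}n^{-1/p}\le1$ for $n\ge n_0$.
By the chain rule and (\ref{ebound}), on the support of $\phi_\iota$ and for $|i|\le\ell+1$,
\begin{equation}\label{local}
|\partial^i\phi_\iota|\le Ch_\iota^{-|i|},\qquad|\partial^ie_\omega|\le Cc_0^2h_\iota^{2\alpha-|i|}.
\end{equation}
With independent uniform signs $\zeta_\iota$, set
\begin{gather*}
u_1:=c_0\sum_\iota\zeta_\iota h_\iota^\alpha\phi_\iota,\qquad u_2:=-\frac{e_\omega}{c_0}\sum_\iota\zeta_\iota h_\iota^{-\alpha}\phi_\iota,\\
u_3:=u_1u_2+e_\omega=-e_\omega\sum_{\iota\ne\iota'}\zeta_\iota\zeta_{\iota'}(h_\iota/h_{\iota'})^\alpha\phi_\iota\phi_{\iota'} .
\end{gather*}
Equation (\ref{constraint}) holds for every choice of the signs, and $\EE u=0$.
By (\ref{local}), the terms of the three sums satisfy (\ref{scale}). So $P_u$ is admissible.

Write $\int u^Tu'=\sum_\iota W_\iota$, with $W_\iota:=\int\phi_\iota^2\,u^Tu'$.
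Each $W_\iota$ is centered and bounded by $Cc_0^2h_\iota^{2\alpha}\int\phi_\iota^2$.
It involves only the signs whose supports meet that of $\phi_\iota$.
The $W_\iota$ can thus be divided into at most $C$ classes, each made of independent variables.
As in \citet{Janson}, apply H\"older's inequality between classes and Hoeffding's lemma within each class.
Since $\int\phi_\iota^2\le Ch_\iota^p$, the logarithm of (\ref{chi}) is at most
\begin{align*}
Cc_0^4n^2\sum_\iota h_\iota^{4\alpha+p}\int\phi_\iota^2
&=Cc_0^4\,n^2h_0^{4\alpha+p}\int\sum_j2^{j(2+p/(2\alpha))}\chi_j(\varphi)^2\\
&\le Cc_0^4L\int(1+|\varphi|)^{2+p/(2\alpha)}\le Cc_0^4L .
\end{align*}
This is less than $L/600$ when $c_0$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:each}}

The upper bound is Corollary \ref{cor:rate} with $\epsilon=1/4$, since $L_{1/4}\le3L$ and $t\le1$ for large $n$.

For the lower bound, let $\omega$ be uniform on $\Omega$, $\varphi:=\ps^T\omega$ and $N:=N_n$.
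Given the support of $\omega$, the variable $\partial^i\varphi(\z)$ is a Rademacher sum with variance at most $N^{2|i|}$.
So $\PP(|\partial^i\varphi(\z)|>yN^{|i|})\le2e^{-y^2/2}$.
For $|i|\le\ell+1$, the partial derivatives of $\partial^i\varphi$ are bounded by $\sqrt sN^{|i|+1}$.
A grid of mesh $1/(N\sqrt s)$ has at most $n^C$ points.
A union bound on this grid gives the uniform bounds of Lemma \ref{lem:general} with $V=C\sqrt{\log n}$, with probability at least $0.96$.
By the inequalities of Khintchine and Markov, $\int|\varphi|^{2+p/(2\alpha)}\le C$ with probability at least $0.96$.
Thus the proportion of regular vectors is at least $0.92>\vartheta$.
Finally, $V^2N^{2\alpha}L\le Cn$, and Lemma \ref{lem:general} applies. \qed

\subsection{Proof of Theorem \ref{thm:minimax}}

Put $\bar L:=n^{p/(2\alpha+p)}$, so that $r_n(\bar L)\asymp n^{-\alpha/(2\alpha+p)}$.
The upper bound follows from Corollary \ref{cor:rate} if $L\le\bar L$, and from Proposition \ref{prop:anydesign} and Markov's inequality otherwise.
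It remains to construct a dictionary for each $(s,p')$.
Fix a non-zero smooth function $\eta$, supported in $(0,1/2)^p$, with $0\le\eta\le1$. Put $\eta_2:=\int\eta^2\le1/2$ and $\kappa_0:=(\eta_2/18)^{1/2}$.

\medskip

\emph{First case: $L\le\bar L$.} Let $A$ be an $N^p\times p'$ matrix of independent uniform signs, with rows indexed by $\{0,\dots,N-1\}^p$. Define
$\psi_k(\z):=\sum_lA_{l,k}\,\eta(N\z-l)$. Then $|\psi_k|\le1$ and $\|\ps^T\delta\|^2=\eta_2|A\delta|_2^2/N^p$.

We use the restricted isometry theorem \citep[Theorem 9.2]{FR}.
If $N^p\ge C\{r\log(ep'/r)+\log(2/\epsilon)\}$, then, with probability at least $1-\epsilon$, we have $|A\delta|_2^2\ge N^p|\delta|_2^2/2$ whenever $|\delta|_0\le r$.
Take $r=\min(64s,p')$ and $\epsilon=\sqrt\vartheta-\vartheta$. Since $\log(2/\epsilon)\le CL$, we can choose an integer $N$ with $N^p\asymp L$.
On this event, Lemma \ref{lem:maurey} gives
\begin{equation}\label{REdict}
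\|\ps^T\delta\|^2\ge\eta_2\Big(\frac{|\delta|_2^2}2-\frac{|\delta|_1^2}{64s}\Big)\quad\text{for every }\delta .
\end{equation}
This implies $RE(s,\kappa_0)$, because $|\delta|_1\le4\sqrt s|\delta|_2$ on the cone.

For a fixed $\omega\in\Omega$, the entries of $A\omega$ are independent and centered, with variance one.
For a large constant $V_0$, Chebyshev's inequality gives
$$\PP(|A\omega|_\infty\le V_0)\ge(1-V_0^{-2})^{N^p}\ge e^{-L/48}\ge\sqrt\vartheta .$$
The proportion of such $\omega$, multiplied by the indicator of the previous event, has expectation at least $\sqrt\vartheta-\epsilon=\vartheta$.
Hence some matrix $A$ in this event satisfies $|A\omega|_\infty\le V_0$ for at least $\vartheta|\Omega|$ vectors $\omega$.
These vectors are regular with $V=C$.
As $N^{2\alpha}L\le CL^{1+2\alpha/p}\le Cn$, Lemma \ref{lem:general} gives the result.

\medskip

In the two other cases, we enlarge a dictionary of the first case.
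Its elements all vanish on a set of measure $1/2$.
On this set, take infinitely many mutually orthogonal functions with values $\pm1$, and extend them by zero. We call them auxiliary functions.

\medskip

\emph{Second case: $s\le\bar L<L$.} Let $p_0\in[s,p')$ be the largest integer such that $L_0:=s\log(ep_0/s)\le\bar L$. Then $L_0\ge\bar L/2$.
Add $p'-p_0$ auxiliary functions to the dictionary built for $(s,p_0)$.
By orthogonality, (\ref{REdict}) remains true. The model has only been enlarged, so $R_q\ge cs^{1/q-1/2}r_n(L_0)$.

\medskip

\emph{Third case: $s>\bar L$.} Let $s_0:=\lfloor\bar L\rfloor$ and $T:=\lfloor s/s_0\rfloor$.
Take the dictionary built with size and sparsity both equal to $s_0$. Its Gram matrix has eigenvalues at least $\eta_2/2$.
With distinct auxiliary functions $y_{k,l}$, set
$$\psi_{k,l}:=\frac13\Big(\frac{\psi_k}{\sqrt T}+y_{k,l}-\frac1T\sum_{l'=1}^Ty_{k,l'}\Big),\qquad k\le s_0,\ l\le T .$$
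These functions are bounded by one. If $\bar\delta_k$ is the average of the $\delta_{k,l}$ over $l$, then
$$9\Big\|\sum_{k,l}\delta_{k,l}\psi_{k,l}\Big\|^2\ge\frac{\eta_2}2\,T\sum_k\bar\delta_k^2+\frac12\sum_{k,l}(\delta_{k,l}-\bar\delta_k)^2\ge\frac{\eta_2}2|\delta|_2^2 .$$
After completion to size $p'$ by further auxiliary functions, $RE(s,\kappa_0)$ holds.
A parameter $\beta$ of the small model corresponds to the $s$-sparse parameter $\beta_{k,l}=3\beta_k/\sqrt T$ of the new one.
This map multiplies $l_q$ distances by $3T^{1/q-1/2}$.
The same mixtures therefore give $R_q\ge c(s_0T)^{1/q-1/2}r_n(s_0)$. Since $s_0T\ge s/2$, the proof is complete. \qed

\section{Proof of Theorem \ref{thm:eff}}

\subsection{The preliminary estimator}

Since $\Sigma$ is invertible, $RE(p',\kappa)$ holds for some $\kappa>0$.
In Section \ref{proof:upper}, the noise can be written as a bias: $\xi_j^T\beta=\int(\ps^T\Sigma^{-1}\xi_j)\,\ps^T\beta$.
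Lemma \ref{lem:step} then applies with $\xi=0$, and (\ref{rec}) holds surely, with $\|b_j\|=O(n^{-2\alpha/p}+|\xi_j|_2)$.
As $\rho^j\geq m^{-1/4}$ for $j\le J$, we have $m_j\asymp\rho^jn$ for large $n$. Lemma \ref{lem:score} gives $\EE|\xi_j|_2=O(\rho^{-j}n^{-1/2})$.
Since $2\alpha/p>1/2$, iterating (\ref{rec}) yields $\EE B_0=O(n^{-1/2})$. Thus $\tilde\beta-\beta^*=O_\PP(n^{-1/2})$.

Put $w^*:=\dot\tau/(\sigma^2f_\Z)$. By Lemma \ref{lem:pilot}, $\|\hat w\|_\infty=O_\PP(1)$, $\|\hat w-w^*\|=o_\PP(1)$ and $\hat I\to I$ in probability.
The matrix $I$ is invertible, because $\mu'\ge1/C_\Lambda$ and $\sigma^2\le4$.
With probability tending to one, the truncation in $a$ is inactive. Uniformly in $\z$,
\begin{equation}\label{lin}
\tau-a=\dot\tau^T(\beta^*-\tilde\beta)+o_\PP(n^{-1/2}).
\end{equation}

\subsection{The one-step correction}

Condition on the first half, and write $h=h_n$.
Let $U$ be the U-statistic with symmetric kernel $\Phi=\Phi_{\hat w,a}$ on the second half. We examine the three terms of its Hoeffding decomposition.

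By Lemma \ref{lem:mean} and (\ref{lin}), and since $\int w^*f_\Z^2\,\dot\tau^T=I$, its mean is
$$\int\hat wf_\Z^2(\tau-a)+O_\PP(h^{2\alpha})=I(\beta^*-\tilde\beta)+o_\PP(n^{-1/2}).$$

Put $\Psi_\y(\x,\phi):=\int\{g(\x,\x')-a(\y)\}\phi(\x')\,d\x'$. The first projection of $\Phi$ is
\begin{align*}
\bar\Phi(\x,\z)&=\hat w(\z)\Psi_\z(\x,\bar F_\z)+\int K_h(\z,\y)\,\hat w(\y)\,\Psi_\y(\x,F_\y-\bar F_\y)\,d\y\\
&=\hat w(\z)f_\Z(\z)\{g_\z(\x)-a(\z)\}+O_\PP(h^\alpha),
\end{align*}
uniformly, by (\ref{approx}). So $2\bar\Phi$ converges in $L^2(P)$, in probability, to the centered function $\mathsf s$.
By Chebyshev's inequality, the linear term of $U$ is $m^{-1}\sum_i\mathsf s(O_i)+o_\PP(n^{-1/2})$.

By (\ref{Phibound}), the degenerate term has a conditional variance $O_\PP(n^{-2}h^{-p})=o_\PP(1/n)$.

Adding the three terms gives $\check\beta^{(1)}-\beta^*=m^{-1}\sum_iI^{-1}\mathsf s(O_i)+o_\PP(n^{-1/2})$, where the sum runs over the second half.
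Averaging with the same expansion for $\check\beta^{(2)}$ proves the first claim.

\subsection{A least favorable family}

For a uniformly small function $v$, multiply the density by $1+2v(\z)\{g_\z(\x)-\tau(\z)\}$.
This leaves $f_\Z$ unchanged. The conditional Kendall's tau becomes $\tau+v\sigma^2+v^2k$, where
$$k(\z):=4\,\EE\big[g(\X_1,\X_2)\{g_\z(\X_1)-\tau(\z)\}\{g_\z(\X_2)-\tau(\z)\}\,\big|\,\Z_1=\Z_2=\z\big]$$
is bounded. For $\beta$ near $\beta^*$, put $y_\beta:=\mu(\ps^T\beta)-\tau$ and choose
$$v=v_\beta:=\frac{2y_\beta}{\sigma^2+\sqrt{\sigma^4+4ky_\beta}}.$$
Then $v\sigma^2+v^2k=y_\beta$, so the resulting law $P_\beta$ satisfies (\ref{model}) exactly, with parameter $\beta$.
Moreover, $dP_\beta/dP=1+\mathsf s^T(\beta-\beta^*)+o(|\beta-\beta^*|_2)$ uniformly.
The family is therefore differentiable in quadratic mean, with score $\mathsf s$ and information $I$.

By the convolution theorem \citep[Theorem 8.8]{vdV}, the limit law of any estimator that is regular in this family is the convolution of $\mathcal N(0,I^{-1})$ with another law.
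By its expansion and Le Cam's third lemma, $\check\beta$ is regular in this family, and it attains the bound.

Finally, $g_\z$, $\tau$, $\sigma^2$ and $k$ are obtained from $F_\z$ by bounded multilinear operations and division by $f_\Z$.
H\"older regularity is preserved by such operations and by smooth compositions.
So $P_\beta$ satisfies Assumption \ref{A2} for some $H$ when $\mu$ and $\ps$ are of class $C^{\ell+1}$. \qed

\end{document}
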